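\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Diameter perfect ternary codes of weight $n-1$\\ have distance at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the maximum size of an anticode of ternary words of length $n$ and weight $n-1$,
for every length and every diameter. We deduce that a diameter perfect code in this
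space has distance at most $5$, and that for distances $3$, $4$ and $5$ its length is
$3$ or $2^m$, $6$, and $2^m$, respectively. For each even distance $d\ge6$ the
code--anticode bound is improved by a constant factor.
\end{abstract}

\section{Introduction}

Let $S$ be a finite metric space with a transitive group of isometries.
A \emph{distance $d$ code} is a subset of $S$ with at least two elements and minimum
distance $d$. An \emph{anticode of diameter at most $D$} is a subset in which no distance
exceeds $D$. The two notions are linked by the code--anticode bound.

\begin{lemma}[see \cite{Delsarte,AAK}]\label{l:ca}
If $C\subset S$ is a distance $d$ code and $A\subset S$ is an anticode of diameter at
most $d-1$, then $|C|\cdot|A|\le|S|$.
\end{lemma}

A code that attains this bound with some $A$ is called \emph{diameter perfect} \cite{AAK}.
The anticode must then be as large as possible. So a classification of diameter perfect
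codes has two parts: finding the largest anticodes, and deciding when the resulting bound
is attained. For the Hamming and Johnson spaces the first part is due to Ahlswede and
Khachatrian \cite{AK97,AK98}. The second is treated in \cite{AAK} and, for the Johnson
space, was recently completed by Wang, Li and Shi \cite{WLS}. For constant-weight words
over larger alphabets both parts are open in general, see \cite{Etzion,SXK,WLS}.

We consider ternary words of weight $n-1$. Following Krotov \cite{Krotov}, we write the
zero symbol as $*$ and the nonzero symbols as $0$ and $1$. Thus $X^n$ consists of the
$n2^{n-1}$ words of length $n$ over $\{0,1,*\}$ that have one star, with the Hamming
distance $d_H$. Its isometries include the coordinate permutations and the exchange of
$0$ and $1$ in any coordinate. Let $M(n,D)$ be the largest size of an anticode of diameter
at most $D$ in $X^n$. The values $M(n,2)$ for $n\ge4$ and $M(n,3)$ for large $n$ are
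stated as exercises in \cite{Krotov}. The value $M(2^m,4)$, $m\ge3$, was found by Krotov,
\"Osterg{\aa}rd and Pottonen \cite{KOP}. Our first result covers all nontrivial cases. Put
$V(n,r)=\sum_{i=0}^{r}\binom ni$.

\begin{theorem}\label{t:anti}
If $2\le D\le n-2$, then
\[
M(n,D)=
\begin{cases}
n\,V(n-1,e-1), & D=2e,\\
V(n-1,e)+2(n-1)\,V(n-2,e-1), & D=2e+1.
\end{cases}
\]
If $n\ge3$, then $M(n,n-1)=(n-1)2^{n-2}$.
\end{theorem}

Diameter perfect codes of distance $1$ and $2$ are trivial to obtain: take $X^n$, or
its words with an even number of ones. Our second result deals with all other distances.

\begin{theorem}\label{t:main}
Let $C\subset X^n$ be a diameter perfect distance $d$ code, $d\ge3$. Then one of the
following holds:\\
{\rm a)} $d=3$, and $n=3$ or $n=2^m$ with $m\ge2$;\\
{\rm b)} $d=4$ and $n=6$;\\
{\rm c)} $d=5$ and $n=2^m$ with $m\ge3$.
\end{theorem}

All parameters in a) and b) occur, see \cite{Svanstrom,vLT,OS,Krotov} and
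Corollary~\ref{c:dn} below. In case c), codes are obtained in \cite{Krotov} from APN
permutations of $\{0,1\}^m$. These exist for odd $m$ and for $m=6$ \cite{BDMW}.
There is no code for $m=4$ \cite{KOP}. The question of \cite{Krotov} about the other even
$m$ is not answered here. Theorem~\ref{t:main} shows that it is the only existence question
left for $X^n$.

In Section~\ref{s:red} we reduce the anticode problem to a weighted form of Katona's
union problem, and in Section~\ref{s:anti} we solve the latter.
Section~\ref{s:even} contains the improved bound for even distances and the even case of
Theorem~\ref{t:main}. The odd case is in Section~\ref{s:odd}.

\section{The space $X^n$ and union families}\label{s:red}

Write $[n]=\{1,\dots,n\}$. The \emph{support} of $x\in X^n$ is
$\supp x=\{i: x_i\ne0\}$; note that it contains the position of the star.
A family $\cF$ of sets is \emph{$D$-union} if $|F\cup G|\le D$ for all $F,G\in\cF$,
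including $F=G$. Its \emph{weight} is
\[
\omega(\cF)=\sum_{F\in\cF}|F|.
\]
If $\cF\subset2^{[n]}$ is $D$-union, then
\[
X(\cF)=\{x\in X^n:\supp x\in\cF\}
\]
is an anticode of diameter at most $D$ and of size $\omega(\cF)$.
We show that no anticode is larger than the best of these. The difficulty is that two
words can also agree in the star. We first confine such agreements to one coordinate, using
the down-compression of Kleitman \cite{Kleitman} and a three-symbol version of the usual
shift (see \cite{Frankl}).

\begin{lemma}\label{l:shift}
For every anticode in $X^n$ of diameter at most $D$ there is a set $A\subset X^n$ of the
same size such that, for all $x,y\in A$,
\begin{equation}\label{e:supp}
|\supp x\cup\supp y|\le
\begin{cases}
D+1, & \text{if } x_1=y_1=*,\\
D, & \text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the given anticode. We modify it in two stages.

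1) Fix $j$. For a word $x$ with $x_j=1$, let $x'$ be obtained by changing this symbol to $0$.
Replace every such $x\in A$ by $x'$, unless $x'$ is already in $A$. This keeps the size.
It does not increase the diameter either. Two words that both move keep their distance.
Suppose $x$ moves and $y$ does not. If $y_j\ne1$, then $d_H(x',y)\le d_H(x,y)$.
If $y_j=1$, then $y'\in A$ and $d_H(x',y)=d_H(x,y')$.
Each change lowers the total number of ones, so we may assume that $A$ is closed under
changing ones to zeros.

Call a position \emph{good} for $x,y$ if both words have $0$ there or both have $*$ there.
Let $\rho(x,y)$ be the number of the other positions. Then
\begin{equation}\label{e:rho}
\rho(x,y)\le D\qquad\text{for all }x,y\in A.
\end{equation}
Indeed, changing to zeros those ones of $y$ that it shares with $x$ gives a word of $A$ at
distance $\rho(x,y)$ from $x$. From now on we only keep track of \eqref{e:rho}.

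2) Order the symbols by $0<1<*$. Fix $i>1$, and now let $x'$ denote the word $x$ with
positions $1$ and $i$ exchanged. Replace every $x\in A$ with $x_i>x_1$ by $x'$, unless $x'$
is already in $A$. Again the size is kept. To check \eqref{e:rho}, it suffices to consider a word
$x$ that moves and a word $y$ that does not.

If $y_i>y_1$, then $y'\in A$ and $\rho(x',y)=\rho(x,y')$. Let $y_i\le y_1$.
Position $i$ is not good for $x,y$: as $x_i\ne0$, this would force $y_i=*$, and then
$y_1=*$ as well. If position $1$ is good for $x,y$, then $x_1=y_1=0$, because $x_1\neq *$.
In that case $y_i=0$, and position $i$ is good for $x',y$.
Hence $\rho(x',y)\le\rho(x,y)$.

Each replacement raises the first symbol of a word. So we may assume that no replacement
is possible for any $i$.

3) If the stars of $x,y\in A$ are in different positions, then
$|\supp x\cup\supp y|=\rho(x,y)$. If they are in the same position, then
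$|\supp x\cup\supp y|=\rho(x,y)+1$. This proves \eqref{e:supp} except when
$x_i=y_i=*$ for some $i>1$. In that case the word $y'$ obtained by exchanging positions
$1$ and $i$ lies in $A$, by 2). Since $\supp y\subset\supp y'\cup\{i\}$, we get
\[
|\supp x\cup\supp y|\le|\supp x\cup\supp y'|=\rho(x,y')\le D.\qedhere
\]
\end{proof}

In the first coordinate the symbols $0$ and $*$ now play the same role.
This allows us to trade one for the other.

\begin{proposition}\label{p:red}
For $D\ge2$, the number $M(n,D)$ is the maximum weight of a $D$-union family of subsets
of $[n]$.
\end{proposition}

\begin{proof}
Let $A$ satisfy \eqref{e:supp}. We must find a $D$-union family of weight at least $|A|$.
For $s\in\{0,1,*\}$ put
\[
\cA_s=\{\supp x\setminus\{1\}: x\in A,\ x_1=s\}.
\]
A word is determined by its support and its star, so
\begin{equation}\label{e:count}
|A|\le\sum_{F\in\cA_0}|F|+\sum_{F\in\cA_1}|F|+|\cA_*|.
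\end{equation}
By \eqref{e:supp}, any $F\in\cA_s$ and $G\in\cA_{s'}$ satisfy
\begin{equation}\label{e:cross}
|F\cup G|\le
\begin{cases}
D, & \text{if } s=s'=0 \text{ or } s=s'=*,\\
D-1, & \text{otherwise.}
\end{cases}
\end{equation}
Define
\[
\cU=\cA_0\cup\cA_1\cup\cA_*,\qquad \cV=\cA_1\cup(\cA_0\cap\cA_*),\qquad
\cF=\cU\cup\{F\cup\{1\}:F\in\cV\}.
\]
By \eqref{e:cross}, the family $\cU$ is $D$-union, and $|F\cup G|\le D-1$ whenever $F\in\cV$
and $G\in\cU$. Since $\cV\subset\cU$, the family $\cF$ is $D$-union.

We compare $\omega(\cF)$ with the right side of \eqref{e:count}, set by set.
A set $F\in\cV$ contributes $2|F|+1$ to the former and at most $2|F|+1$ to the latter.
A set $F\in\cU\setminus\cV$ lies in exactly one of $\cA_0$, $\cA_*$. It contributes $|F|$
to the former and $|F|$ or $1$ to the latter. So $\omega(\cF)\ge|A|$ unless
$\emptyset\in\cA_*$, which causes a deficit of $1$.

Let $\emptyset\in\cA_*$. Then $\emptyset\notin\cV$, and by \eqref{e:cross} all sets of
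$\cA_0\cup\cA_1$ have size at most $D-1$. If the same holds for $\cA_*$, we add the set
$\{1\}$ to $\cF$, which stays $D$-union. Otherwise some $G\in\cA_*$ has size $D$.
It lies outside $\cV$ and gives a surplus of $D-1\ge1$. In both cases the deficit is
made up.
\end{proof}

\section{Maximum anticodes}\label{s:anti}

For $0\le D\le n-1$ the \emph{Katona family} is
\[
\cK(n,D)=
\begin{cases}
\{F\subset[n]:|F|\le e\}, & D=2e,\\
\{F\subset[n]:|F\setminus\{1\}|\le e\}, & D=2e+1.
\end{cases}
\]
Let $K(n,D)$ be its size and $E(n,D)$ its weight. Then
\begin{equation}\label{e:E}
E(n,2e)=n\,V(n-1,e-1),\qquad E(n,2e+1)=2E(n-1,2e)+K(n-1,2e).
\end{equation}
For $D\ge2$ these are the two expressions in Theorem~\ref{t:anti}. Note also that
$K(n,n-1)=2^{n-1}$.

\begin{lemma}[Katona \cite{Katona}]\label{l:katona}
A $D$-union family of subsets of $[n]$, where $0\le D\le n-1$, has at most $K(n,D)$ members.
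\end{lemma}

We need the analogue of this for weight, in the whole range of $D$.
Size-dependent weights in such problems have been studied before, see e.g.\ \cite{ABEK}.
For $n$ large compared with $D$, the next theorem can be derived from the level inequalities
of \cite{Katona}. Our proof combines Wang's induction for Lemma~\ref{l:katona} \cite{Wang}
with the exchange of boundary sets introduced in \cite{AK97}.

\begin{theorem}\label{t:weight}
Let $0\le D\le n-1$ and let $\cF\subset2^{[n]}$ be $D$-union. Then $\omega(\cF)\le E(n,D)$
if $D\le n-2$, and $\omega(\cF)\le(n-1)2^{n-2}$ if $D=n-1$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $D\le1$ we have $\omega(\cF)\le D$, which is the claim.
Let $D\ge2$. Shifting preserves the $D$-union property and the sizes of the sets
\cite{Frankl}. So we may assume that $\cF$ is \emph{shifted}: if $F\in\cF$, $j\in F$,
$i\notin F$ and $i<j$, then $(F\setminus\{j\})\cup\{i\}\in\cF$. Adding all subsets of members
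keeps $\cF$ shifted and $D$-union, so we also assume that $\cF$ is closed under taking subsets.

1) Let $D\le n-3$. Put
\[
\cF_0=\{F\in\cF:n\notin F\},\qquad \cF_1=\{F\setminus\{n\}:n\in F\in\cF\}.
\]
The family $\cF_0$ is $D$-union. We claim that $\cF_1$ is $(D-2)$-union.
Let $F,G\in\cF$ contain $n$, and choose $i\in[n]\setminus(F\cup G)$.
The set $(F\setminus\{n\})\cup\{i\}$ is in $\cF$, and its union with $G$ has size
$|F\cup G|+1$. So $|(F\cup G)\setminus\{n\}|\le D-2$, as claimed.
By induction and Lemma~\ref{l:katona},
\[
\omega(\cF)=\omega(\cF_0)+\omega(\cF_1)+|\cF_1|\le E(n-1,D)+E(n-1,D-2)+K(n-1,D-2).
\]
Splitting $\cK(n,D)$ in the same way shows that the right side is $E(n,D)$.

2) Let $D\ge n-2$. Divide the members of $\cF$ that do not contain $1$ into two families.
The family $\cH_0$ consists of those $F$ for which $F\cup\{1\}\in\cF$, and $\cB$ consists of
the rest. Then
\[
\omega(\cF)=\sum_{F\in\cH_0}(2|F|+1)+\sum_{F\in\cB}|F|.
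\]
If $F\in\cH_0$ and $G\in\cH_0\cup\cB$, then $|F\cup G|\le D-1$.
If $F,G\in\cB$ and $|F\cup G|=D$, then $F$ and $G$ are disjoint. Otherwise we could replace a
common element by $1$ in $G$ and get a union of size $D+1$.

We choose a subfamily $\cI\subset\cB$ with no two disjoint sets whose sizes add up to $D$,
and with
\begin{equation}\label{e:I}
\sum_{F\in\cI}(2|F|+1)\ge\sum_{F\in\cB}|F|.
\end{equation}
Let $b_i$ be the number of $i$-sets in $\cB$.
\begin{itemize}
\item For each pair $0\le i<j$ with $i+j=D$, we take all $i$-sets of $\cB$ if
$(2i+1)b_i\ge(2j+1)b_j$, and all $j$-sets otherwise. The larger of these two numbers is at
least their average, hence at least $ib_i+jb_j$.
\item If $D=2e$, then $n-1\le2e+1$. So some element of $\{2,\dots,n\}$ lies in at least
$eb_e/(2e+1)$ of the $e$-sets of $\cB$. We take the $e$-sets that contain it.
They contribute at least $eb_e$ to the left side of \eqref{e:I}.
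\end{itemize}
Thus \eqref{e:I} holds, and $\cH=\cH_0\cup\cI$ is a $(D-1)$-union family on $n-1$ points with
\begin{equation}\label{e:H}
\omega(\cF)\le2\omega(\cH)+|\cH|.
\end{equation}
We now apply the induction hypothesis and Lemma~\ref{l:katona} to $\cH$.

2.1) If $D=n-1$, then \eqref{e:H} gives
$\omega(\cF)\le2(n-2)2^{n-3}+2^{n-2}=(n-1)2^{n-2}$.

2.2) If $D=n-2$, then \eqref{e:H} gives
\[
\omega(\cF)\le2E(n-1,D-1)+K(n-1,D-1).
\]
For odd $D$ the right side is $E(n,D)$, by \eqref{e:E}. For $D=2e$ it is the weight of the
family $\{F\subset[n]:|F\setminus\{1,2\}|\le e-1\}$, where $n=2e+2$.
This family is obtained from $\cK(n,2e)$ by removing $\binom{2e}{e}$ sets of size $e$ and adding
$\binom{2e}{e-1}$ sets of size $e+1$. Since $e\binom{2e}{e}=(e+1)\binom{2e}{e-1}$, its weight
is again $E(n,D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:anti}]
The upper bounds follow from Proposition~\ref{p:red} and Theorem~\ref{t:weight}.
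They are attained by $X(\cK(n,D))$ for $D\le n-2$, and by $X(2^{[n-1]})$ for $D=n-1$.
\end{proof}

A word of $X^n$ can be read as an edge of the $n$-cube. Its two \emph{ends} are obtained by
replacing the star with $0$ and with $1$. The distance between two words of $X^n$ equals the
distance between suitably chosen ends. So Theorem~\ref{t:anti} contains an edge version of
Kleitman's diameter theorem \cite{Kleitman}.

\begin{corollary}
For $2\le D\le n-1$, the largest number of edges of the $n$-cube spanned by a vertex set of
diameter at most $D$ is $M(n,D)$.
\end{corollary}

By Lemma~\ref{l:ca}, a distance $d$ code $C\subset X^n$ is diameter perfect if and only if
\begin{equation}\label{e:size}
|C|=\frac{n2^{n-1}}{M(n,d-1)}.
\end{equation}

\begin{corollary}\label{c:dn}
A diameter perfect code with $d=n\ge3$ exists in $X^n$ only for $n=3$.
\end{corollary}

\begin{proof}
By \eqref{e:size}, $|C|=2n/(n-1)$, and this is an integer only for $n=3$.
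For $n=3$ the code $\{*01,\ 1{*}0,\ 01*\}$ has the required size.
\end{proof}

From now on $d\le n-1$, so that $M(n,d-1)=E(n,d-1)$.

\section{Codes with even distance}\label{s:even}

Let $d=2e+2$, where $e\ge1$ and $n\ge2e+3$. For $z\in X^n$ let $A_z$ consist of all $y\in X^n$
such that either
\begin{itemize}
\item $y$ and $z$ have the star in the same position and $d_H(y,z)\le e$, or
\item they have the stars in different positions and $d_H(y,z)\le e+1$.
\end{itemize}
For $z=(*,0,\dots,0)$ this set is $X(\cK(n,2e+1))$. So every $A_z$ is an anticode of diameter
at most $2e+1$ and of size $M(n,2e+1)$. For $e=1$ it is the anticode of
\cite[Section~4]{Krotov}.

We say that $y$ \emph{covers} $z$ if $y\in A_z$. This relation is symmetric. Two codewords of a
distance $d$ code cannot cover the same word $z$, since both would lie in $A_z$.
We estimate the number of uncovered words by a double count, in the manner of the Johnson
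bound for binary codes (see \cite[Ch.~17]{MS}).

\begin{theorem}\label{t:even}
Let $e\ge1$ and $n\ge2e+3$. Every code $C\subset X^n$ with distance at least $2e+2$ satisfies
\[
|C|\left(M(n,2e+1)+\frac{e^2-1}{2e}\binom{n-2}{e}\right)\le n2^{n-1}.
\]
\end{theorem}

\begin{proof}
Call two words \emph{linked} if their stars are in different positions and their distance is
exactly $e+2$. For $y\in X^n$ put $T(y)=\{i\ge2:y_i=1\}$.
The words linked to $(*,0,\dots,0)$ are those with $y_1\ne*$ and $|T(y)|=e$.

1) We show that every $c\in C$ is linked to at least
\begin{equation}\label{e:low}
\frac{e-1}{e}\,(n-1)\binom{n-2}{e}
\end{equation}
words that no codeword covers. We may take $c=(*,0,\dots,0)$. Then every other codeword $u$ has
$|T(u)|\ge2e+2$ if $u_1=*$, and $|T(u)|\ge2e$ otherwise.

Fix an $e$-set $S\subset\{2,\dots,n\}$. There are $2(n-1-e)$ words $z$ with $z_1\ne*$ and
$T(z)=S$. Such a word is determined by $z_1$ and by the position $j$ of its star, and it is
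not covered by $c$. Suppose it is covered by a codeword $u$ with the star in position $k$.
Write $T=T(u)$, and let $\delta=0$ if $u_1=z_1$ and $\delta=1$ otherwise.

1.1) If $k=1$, then $d_H(z,u)=2+|S\triangle(T\setminus\{j\})|\ge e+3$, which is impossible.

1.2) If $k=j$, then $d_H(z,u)=\delta+|S\triangle T|\le e$. Since $|T|\ge2e$, this forces
$\delta=0$, $|T|=2e$ and $S\subset T$.

1.3) If $k\notin\{1,j\}$, then
\[
d_H(z,u)=2+\delta+|(S\setminus\{k\})\triangle(T\setminus\{j\})|\le e+1.
\]
Here $|T\setminus\{j\}|\ge2e-1$ and $|S\setminus\{k\}|\le e$. This forces $\delta=0$,
$|T|=2e$, $j\in T$, $k\notin S$ and $S\subset T$.

Call a codeword $u$ \emph{near} if $u_1\ne*$, $|T(u)|=2e$ and $S\subset T(u)$.
We have shown that only near codewords cover our words $z$. Moreover, if $u$ covers $z$, then
$z_1=u_1$ and $j\in(T(u)\setminus S)\cup\{k\}$. So each near codeword covers at most $e+1$ of
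them.

Two different near codewords satisfy
\[
2e+2\le d_H(u,u')\le3+|T(u)\triangle T(u')|=3+4e-2|T(u)\cap T(u')|.
\]
Hence $T(u)\cap T(u')=S$, and there are at most $(n-1-e)/e$ near codewords.
The number of uncovered words $z$ with $z_1\neq*$ and $T(z)=S$ is therefore at least
\[
2(n-1-e)-\frac{e+1}{e}\,(n-1-e)=\frac{e-1}{e}\,(n-1-e).
\]
Summing over the $\binom{n-1}{e}$ sets $S$ gives \eqref{e:low}.

2) We show that every $z\in X^n$ is linked to at most $2(n-1)/(e+1)$ codewords.
We may take $z=(*,0,\dots,0)$. For each codeword $u$ linked to $z$, the set
$\supp u\setminus\{1\}$ has size $e+1$. If two such codewords have the same first symbol, then
they differ only on the union of their two sets, so these sets are disjoint.
There are two possible first symbols, and the claim follows.

3) By 1) and 2), the number of uncovered words is at least
\[
|C|\cdot\frac{e-1}{e}\,(n-1)\binom{n-2}{e}\cdot\frac{e+1}{2(n-1)}
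=|C|\cdot\frac{e^2-1}{2e}\binom{n-2}{e}.
\]
The number of covered words is $|C|\cdot M(n,2e+1)$.
\end{proof}

\begin{remark}
For fixed $e$ and $n\to\infty$ we have $M(n,2e+1)\sim(2e+1)n^e/e!$.
So Theorem~\ref{t:even} improves the best code--anticode bound by a factor that tends to
\[
1+\frac{e^2-1}{2e(2e+1)}.
\]
This factor is $23/20$ for $d=6$, and it approaches $5/4$ as $d$ grows.
\end{remark}

\begin{corollary}\label{c:even}
If $X^n$ contains a diameter perfect code with even distance $d$, where $4\le d\le n-1$, then
$d=4$ and $n=6$.
\end{corollary}

\begin{proof}
For $d\ge6$, Theorem~\ref{t:even} contradicts \eqref{e:size}. Let $d=4$, so that
$|C|=n2^{n-1}/(3n-2)$. Codes of this size are treated in \cite[Section~4]{Krotov}; we recall
the argument.

Let $C_1$ be the set of ends of the codewords, and let $C_2$ be its complement in the cube.
Different codewords have neither common nor adjacent ends. So $|C_1|=2|C|$, and each vertex of
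$C_1$ has $n-1$ neighbours in $C_2$. Take $y\in C_2$. To each neighbour of $y$ in $C_1$ assign
two coordinates: the one in which it differs from $y$, and the position of the star in its
codeword. These pairs are disjoint because $d=4$. So $y$ has at most $n/2$ neighbours in $C_1$.
Since $(n-1)|C_1|=(n/2)|C_2|$, it has exactly $n/2$, and $n$ is even.

We now use the bound of Fon-Der-Flaass \cite{FDF}. It says that if the $n$-cube is split into
two cells, each vertex of the first has $b$ neighbours in the second, each vertex of the second
has $c$ neighbours in the first, and $b\ne c$, then $b+c\le4n/3$.
With $b=n-1$ and $c=n/2$ this gives $n\le6$. As $n\ge5$ is even, $n=6$.
\end{proof}

\section{Codes with odd distance}\label{s:odd}

For odd distances we pass to the even-weight ends of the codewords, as is done in \cite{KOP}
for $d=5$. We use three classical facts about binary codes; all can be found in \cite{MS}.
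\begin{itemize}
\item A perfect binary code of radius $r\ge2$ with at least two words has length $2r+1$, or
else it has radius $3$ and length $23$ (van Lint, Tiet\"av\"ainen, Zinoviev and Leontiev).
\item A binary code of length $24$, size $4096$ and distance $8$ is equivalent to the extended
Golay code. So its nonzero distances are $8$, $12$, $16$ and $24$.
\item A binary code of length $24$ and distance at least $12$ has at most $48$ words (Plotkin).
\end{itemize}

\begin{theorem}\label{t:odd}
If $X^n$ contains a diameter perfect code with odd distance $d$, where $3\le d\le n-1$, then
$d\in\{3,5\}$ and $n$ is a power of $2$.
\end{theorem}

\begin{proof}
Let $C$ be such a code and $d=2e+1$. By \eqref{e:size} and Theorem~\ref{t:anti},
\begin{equation}\label{e:odd}
|C|=\frac{2^{n-1}}{V(n-1,e-1)}.
\end{equation}
Let $C^{(i)}$ be the set of codewords with the star in position $i$.

1) Let $e=1$. Deleting the star turns $C^{(i)}$ into a binary code of length $n-1$ with distance at
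least $3$. So $|C^{(i)}|\le2^{n-1}/n$. Since $|C|=2^{n-1}$, equality holds for every $i$, and $n$
divides $2^{n-1}$.

2) Let $e=2$. Then $|C|=2^{n-1}/n$, and again $n$ divides $2^{n-1}$.

3) Let $e\ge3$. Replace each codeword by its end of even weight, and call the resulting set $P$.
This lowers each distance by at most $2$, and all distances in $P$ are even.
So $|P|=|C|$ and $P$ has distance at least $2e$. Deleting one coordinate of $P$ gives a code of
length $n-1$ with distance at least $2e-1$. By \eqref{e:odd}, it is perfect with radius
$e-1\ge2$. Its length is at least $2e+1$, which is more than $2(e-1)+1$.
Hence $n=24$, $e=4$ and $|P|=4096$.

Two words of the same $C^{(i)}$ differ in at least $9$ positions other than $i$.
So their even-weight ends are at distance at least $9$. As $P$ is equivalent to the extended
Golay code, this distance is at least $12$. Therefore $|C^{(i)}|\le48$, and
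$|C|\le24\cdot48<4096$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Corollary~\ref{c:dn} for $d=n$, Corollary~\ref{c:even} for even $d<n$, and
Theorem~\ref{t:odd} for odd $d<n$.
\end{proof}

The maximum anticodes in Theorem~\ref{t:anti} have a common form. Each consists of all words of
$X^n$ whose restriction to a fixed set of coordinates lies in a fixed Hamming ball.
The maximum anticodes of \cite{AK97,AK98} can be described in the same way.

\medskip\noindent
\textbf{Question.} Is there a maximum anticode of this form for every alphabet, length, weight
and diameter?

\end{document}
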